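\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cT}{\mathcal T}
\newcommand{\z}{\mathbf z}
\newcommand{\rH}{\mathrm H}
\newcommand{\br}{\mathrm{br}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Sally modules and the first Buchsbaum-Rim coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases:} Buchsbaum-Rim coefficients, parameter module, Sally module, Rees algebra, Cohen-Macaulay local ring.
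\endgraf
{\it 2020 Mathematics Subject Classification:} 13H15, 13H10, 13A30, 13D40.}

\begin{abstract}
Two problems on the first Buchsbaum-Rim coefficient $\br_1$ are settled for every rank and every dimension $d\ge 2$. Over a Cohen-Macaulay local ring, the inequality $\br_1(M)\ge \br_0(M)-\ell_A(F/M)$ is proved, and the modules for which the two sides differ by $0$ or $1$ are characterized. An unmixed local ring having a parameter module with $\br_1=0$ is shown to be Cohen-Macaulay, as conjectured by Ghezzi, Goto, Hong, Ozeki, Phuong, and Vasconcelos.
\end{abstract}
\maketitle

\section{Introduction}

Let $(A,\m)$ be a Noetherian local ring of dimension $d\ge 2$ with residue field $k$. Fix an integer $r\ge 1$, put
$$n=d+r-1,$$
and regard $F=A^r$ as the module of linear forms in $V=A[t_1,\dots,t_r]$. Products of submodules will be taken in $V$. Let $M\subseteq \m F$ be a submodule with $\ell_A(F/M)<\infty$. By Buchsbaum and Rim \cite{BR}, there are integers $\br_i=\br_i(M)$ such that
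$$\ell_A(F^{\nu+1}/M^{\nu+1})=\sum_{i=0}^n(-1)^i\,\br_i\binom{\nu+n-i}{n-i}\qquad(\nu\gg0).$$
For $r=1$ these are the Hilbert coefficients of an $\m$-primary ideal. One calls $M$ a \emph{parameter module} if it is generated by $n$ elements. A submodule $U\subseteq M$ is a \emph{reduction} if $M^{\nu+1}=UM^\nu$ for some $\nu$. When $k$ is infinite, the minimal reductions of $M$ are parameter modules.

We start from the following results of Brennan, Ulrich, and Vasconcelos, of Hayasaka and Hyry, and of Balakrishnan and Jayanthan.

\begin{thm}\label{known}
Let $U$ be a parameter module.
\begin{itemize}
\item[$(1)$] {\rm(\cite[Theorem 3.4]{BUV})} If $A$ is Cohen-Macaulay, then $\ell_A(F^{\nu+1}/U^{\nu+1})=\ell_A(F/U)\binom{\nu+n}{n}$ for all $\nu\ge0$.
\item[$(2)$] {\rm(\cite{HH})} For arbitrary $A$ one has $\br_1(U)\le0$.
\item[$(3)$] {\rm(\cite{BJ1})} If $A$ is Cohen-Macaulay and $d=2$, then $\br_1(M)\ge\br_0(M)-\ell_A(F/M)$, with equality when $M$ has reduction number at most one.
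\end{itemize}
\end{thm}

These results leave two problems open. The first arises from \cite{BJ1,BJ2}. Does the inequality in (3) hold for $d\ge3$, and does equality force the reduction number to be at most one? For ideals these are theorems of Northcott \cite{No} and of Huneke and Ooishi \cite{Hu,O}. For modules the converse was known only for $d=2$ and a Cohen-Macaulay fiber cone \cite{BJ2}.

The second problem concerns equality in (2). Ghezzi, Goto, Hong, Ozeki, Phuong, and Vasconcelos conjectured that $A$ is Cohen-Macaulay if and only if $A$ is unmixed and $\br_1(U)=0$ (\cite[Conjecture 8.3]{G2}; see also \cite[2.5.3.2]{V2}). The case $r=1$ is the vanishing conjecture of Vasconcelos, which they proved in \cite{G1}.

We solve both problems. Let $U=(u_1,\dots,u_n)$ be a parameter module which is a reduction of $M$, and let
$$T=A[U]\subseteq R=A[M]\subseteq V$$
be the Rees algebras. The polynomial ring $P=A[X_1,\dots,X_n]$ acts on them through $X_j\mapsto u_j$. We put $\p=\m P$ and $B=P/\p$. The \emph{Sally module}, defined in \cite{V1} for ideals and in \cite{BJ1} for modules, is the finitely generated graded $P$-module
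$$S=\bigoplus_{\nu\ge1}S_\nu,\qquad S_\nu=M^{\nu+1}/U^\nu M.$$

\begin{thm}\label{main1}
Suppose that $A$ is Cohen-Macaulay and $k$ is infinite, and let $U$ be a minimal reduction of $M$.
\begin{itemize}
\item[$(1)$] $\br_1\ge\br_0-\ell_A(F/M)$, with equality if and only if $M^2=UM$.
\item[$(2)$] $\br_2\ge0$.
\item[$(3)$] $\br_1=\br_0-\ell_A(F/M)+1$ if and only if $S$ is isomorphic, as a graded $P$-module, to a nonzero ideal of $B$ generated by linear forms.
\end{itemize}
If the conditions in $(3)$ hold and $c=\ell_A(M^2/UM)$, then
\begin{itemize}
\item[$(i)$] $M^3=UM^2$ and $1\le c\le n$,
\item[$(ii)$] for $2\le i\le n$, one has $\br_i=(-1)^{i}$ if $i=c+1$, and $\br_i=0$ otherwise,
\item[$(iii)$] $\depth R\ge d+r-c$, with equality if $c\ge2$.
\end{itemize}
\end{thm}

Let $\fu$ be the largest ideal of the completion $\widehat A$ whose dimension as a module is less than $d$, where $\dim(0)=-\infty$. Thus $A$ is unmixed exactly when $\fu=(0)$.

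\begin{thm}\label{main2}
For a parameter module $U$ of any rank over a Noetherian local ring $A$ of dimension $d\ge2$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\br_1(U)=0$.
\item[$(2)$] $\widehat A/\fu$ is Cohen-Macaulay and $\dim\fu\le d-2$.
\end{itemize}
In particular, $A$ is Cohen-Macaulay if and only if $A$ is unmixed and $\br_1(U)=0$.
\end{thm}

Our approach comes from Goto, Nishida, and Ozeki \cite{GNO1}, who build on work of Sally \cite{Sa} and Vasconcelos \cite{V1}. For an ideal, the Sally module has no associated prime other than $\p$, and its length at $\p$ measures the first Hilbert coefficient. When that length is one, they identify the module with a shifted ideal of $B$ and determine the shift by Narita's inequality \cite{Na}. The case $r=1$ of Theorem \ref{main1} (3) is due to them \cite{GNO1,GNO2}.

The new ingredient for modules is the matrix obtained by bordering the matrix of $U$ with a row of variables. Over a Cohen-Macaulay ring its cokernel is $T+FT$, which gives control of the associated primes of $S$. Over an arbitrary ring the same matrix produces Koszul homology modules which take the place of $S$: the coefficient $\br_1(U)$ is an alternating sum of lengths at $\p$.

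Section 2 develops the basic properties of $S$, and Section 3 contains the proof of Theorem \ref{main1}. Theorem \ref{main2} is proved in Section 4. Two examples are given in Section 5.

Throughout, we write $u_j=\sum_{i}a_{ij}t_i$ and put
$$\varphi=(a_{ij}),\qquad \psi=\begin{pmatrix}-X_1&\cdots&-X_n\\ &\varphi&\end{pmatrix}.$$
So $\psi$ has $r+1$ rows and $n$ columns. We write $I_j(*)$ for the ideal of $j\times j$ minors, $\fM=\p+P_+$ for the graded maximal ideal of $P$, and $W(\alpha)$ for the shifted module with $W(\alpha)_\nu=W_{\alpha+\nu}$.

\section{Preliminaries}

The first two lemmas need no Cohen-Macaulay assumption.

\begin{lem}\label{length}
Let $W$ be a finitely generated graded $P$-module killed by a power of $\m$. Then its Hilbert polynomial has the form
$$h_W(\nu)=\ell_{P_\p}(W_\p)\,\frac{\nu^{n-1}}{(n-1)!}+(\text{lower terms}).$$
\end{lem}

\begin{proof}
Take a graded prime filtration of $W$. Exactly $\ell_{P_\p}(W_\p)$ of its factors are shifts of $B$, and the others have dimension less than $n$.
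\end{proof}

Let $E$ be the cokernel of $\psi:P(-1)^n\to P\oplus P(-1)^r$, with natural generators $e_0,e_1,\dots,e_r$. There is a graded $P$-linear map
$$\varepsilon:E\to V,\qquad e_0\mapsto1,\quad e_i\mapsto t_i\ \ (i\ge1).$$
In $V$ the first row of $\psi$ becomes a linear combination of the others, so there is also a ring homomorphism $P/I_{r+1}(\psi)\to V$. Both maps are defined for any $r\times n$ matrix $\varphi$ over any commutative ring.

\begin{lem}\label{trivial}
If some $r\times r$ minor of $\varphi$ is a unit, then both maps are bijective, and $I_{r+1}(\psi)=(X_{r+1},\dots,X_n)$ after a linear change of variables.
\end{lem}

\begin{proof}
Column operations, accompanied by the same linear change of the $X_j$, bring $\varphi$ to the form $(1_r\ \ 0)$. The relations of $E$ are then $e_j=X_je_0$ for $j\le r$ and $X_je_0=0$ for $j>r$. All the assertions follow.
\end{proof}

From here to the end of Section 3 we work under the hypotheses of Theorem \ref{main1}. For any submodule $M'$ with $U\subseteq M'\subseteq F$ we put
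$$N(M')=T+M'T=A\oplus M'\oplus UM'\oplus U^2M'\oplus\cdots\ \subseteq V.$$

\begin{prop}\label{N}
Let $U\subseteq M'\subseteq F$.
\begin{itemize}
\item[$(1)$] $N(M')/T\cong(M'/U)\otimes_AP(-1)$.
\item[$(2)$] $N(M')$ is a Cohen-Macaulay $P$-module of dimension $n+1$.
\end{itemize}
\end{prop}

\begin{proof}
Consider a prime of $P$ containing $I_{r+1}(\psi)$. If it contains $\m$, its height is at least $d$. Otherwise it misses some $r\times r$ minor of $\varphi$, because $I_r(\varphi)$ is $\m$-primary, and then its height is at least $n-r=d-1$ by Lemma \ref{trivial}. Hence $I_{r+1}(\psi)$ has grade at least $d-1=n-(r+1)+1$, and the Buchsbaum-Rim complex of $\psi$ is a free resolution of $E$ of length $d-1$ (\cite{BR}, \cite[Theorem A2.10]{E}).

Thus $E$ is perfect of grade $d-1$. It is Cohen-Macaulay of dimension $n+1$, and its associated primes have height $d-1$, so none of them contains $\m$. By Lemma \ref{trivial}, every prime in the support of $\ker\varepsilon$ contains $\m$. Therefore $\varepsilon$ is injective and $E\cong N(F)$.

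Under this isomorphism $Pe_0$ corresponds to $T$. Deleting the first row of $\psi$, we obtain
$$N(F)/T\cong E/Pe_0\cong(F/U)\otimes_AP(-1).$$
The submodule generated by $M'/U$ is $N(M')/T$ on the left and $(M'/U)\otimes_AP(-1)$ on the right. This proves (1) and gives an exact sequence
$$0\to N(M')\to N(F)\to(F/M')\otimes_AP(-1)\to0.$$
The last module is zero or Cohen-Macaulay of dimension $n$, so (2) follows from the depth lemma.
\end{proof}

\begin{prop}\label{vanish}
Let $U\subseteq M'\subseteq F$, and let $\fb\supseteq\p$ be a proper graded ideal of $P$ such that $\fb/\p$ has height $h$ in $B$. Then
$$\rH^i_\fb(V/N(M'))\cong\rH^i_\fb(V)\qquad\text{for all } i<h.$$
These modules vanish if $i<\min\{h,d\}$.
\end{prop}

\begin{proof}
Since $\dim P/\fb=n-h$, Proposition \ref{N} (2) shows that $\fb$ has grade at least $h+1$ on $N(M')$. So $\rH^i_\fb(N(M'))=(0)$ for $i\le h$, which gives the isomorphism. The vanishing holds because $\m\subseteq\fb$ contains a $V$-regular sequence of length $d$.
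\end{proof}

We put $N=N(M)$ and $L=V/N$. Each $L_\nu$ has finite length, $L_\nu=(0)$ for $\nu\le0$, and
$$S(-1)=R/N\subseteq L.$$
In particular a power of $\m$ kills $S$. By definition, $S=(0)$ if and only if $M^2=UM$, and $S=PS_1$ if and only if $M^3=UM^2$.

\begin{prop}\label{sally}
The Sally module has the following properties.
\begin{itemize}
\item[$(1)$] $\Ass_PS\subseteq\{\p\}$.
\item[$(2)$] For all $\nu\ge0$,
$$\ell_A(F^{\nu+1}/M^{\nu+1})=\br_0\tbinom{\nu+n}{n}-(\br_0-\ell_A(F/M))\tbinom{\nu+n-1}{n-1}-\ell_A(S_\nu).$$
\item[$(3)$] $\br_1=\br_0-\ell_A(F/M)+\ell_{P_\p}(S_\p)$.
\end{itemize}
\end{prop}

\begin{proof}
(1) An associated prime $\fb$ of $S$ is graded and contains $\p$, and $\rH^0_\fb(L)\ne(0)$. Proposition \ref{vanish} forces $\fb=\p$.

(2) Consider the chain $U^{\nu+1}\subseteq U^\nu M\subseteq M^{\nu+1}\subseteq F^{\nu+1}$. By Theorem \ref{known} (1) and Proposition \ref{N} (1),
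$$\ell_A(F^{\nu+1}/M^{\nu+1})=\ell_A(F/U)\tbinom{\nu+n}{n}-\ell_A(M/U)\tbinom{\nu+n-1}{n-1}-\ell_A(S_\nu).$$
Comparing the terms of degree $n$ gives $\br_0=\ell_A(F/U)$, and the formula follows.

(3) Compare the terms of degree $n-1$, using Lemma \ref{length}.
\end{proof}

As a first consequence we obtain the bound for the multiplicity $f_0(M)$ of the fiber cone $R/\m R$ which was proved in \cite{BJ2} for $d=2$. Here $\mu$ denotes the minimal number of generators.

\begin{cor}
$f_0(M)\le\br_1-\br_0+\ell_A(F/M)+\mu(M)-n+1$.
\end{cor}

\begin{proof}
Since $U$ is a minimal reduction, $\mu(M/U)=\mu(M)-n$. The chain used above gives
$$\mu(M^{\nu+1})\le\tbinom{\nu+n}{n-1}+(\mu(M)-n)\tbinom{\nu+n-1}{n-1}+\ell_A(S_\nu).$$
Now compare leading coefficients.
\end{proof}

\section{Proof of Theorem \ref{main1}}

The inequality $\br_2\ge0$ will follow from the embedding of $S(-1)$ in $L$. For a polynomial $f$ we write $\Delta f(\nu)=f(\nu)-f(\nu-1)$.

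\begin{lem}\label{narita}
Assume that $k$ is uncountable and let $s\ge2$. Let $W\subseteq Z$ be graded $P$-modules such that
\begin{itemize}
\item[$(a)$] $W$ is finitely generated and $\dim W\le s$,
\item[$(b)$] each $Z_\nu$ has finite length, and $Z_\nu=(0)$ for $\nu\le0$,
\item[$(c)$] $[\rH^i_\fM(Z)]_j=(0)$ whenever $1\le i<s$ and $j\le1-i$.
\end{itemize}
Then $(\Delta^{s-2}h_W)(0)\le0$.
\end{lem}

\begin{proof}
We use induction on $s$. Let $s=2$. The outer terms of the exact sequence
$$[\rH^0_\fM(Z/W)]_0\to[\rH^1_\fM(W)]_0\to[\rH^1_\fM(Z)]_0$$
vanish by $(b)$ and $(c)$. Since $W_0=(0)$, the Grothendieck-Serre formula gives $h_W(0)=-\ell_A([\rH^2_\fM(W)]_0)\le0$.

Let $s>2$. Replacing $Z$ by $Z/\rH^0_\fM(Z)$ and $W$ by its image changes neither the hypotheses nor $h_W$. So we may assume $\fM\notin\Ass Z$. The modules $Z$ and $Z/W$ are countably generated, so they have countably many associated primes. All of these are graded and contain $\p$. As $k$ is uncountable, some $x\in P_1$ lies in none of those different from $\fM$.

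Then $x$ is regular on $Z$. The kernel of $W/xW\to Z/xZ$ is, up to a shift, $(0):_{Z/W}x$. It is finitely generated and has no associated prime other than $\fM$, so it has finite length. Hence the image $W'$ of $W$ in $Z/xZ$ satisfies $h_{W'}=\Delta h_W$ and $\dim W'\le s-1$. The exact sequences
$$[\rH^i_\fM(Z)]_j\to[\rH^i_\fM(Z/xZ)]_j\to[\rH^{i+1}_\fM(Z)]_{j-1}$$
show that $Z/xZ$ satisfies $(c)$ for $s-1$. The induction hypothesis applied to $W'\subseteq Z/xZ$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $\sigma=\ell_{P_\p}(S_\p)$.

(1) The inequality follows from Proposition \ref{sally} (3), and equality means $\sigma=0$. By Proposition \ref{sally} (1) this happens exactly when $S=(0)$, that is, when $M^2=UM$.

(2) After a flat local extension in which $\m$ generates the maximal ideal, we may assume that $k$ is uncountable. Since $U\subseteq\m F$, we have $\fM V=\m V$. Proposition \ref{vanish} therefore gives
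$$\rH^i_\fM(L)\cong\rH^i_\m(A)\otimes_AV\qquad(i<n).$$
This module is zero unless $i=d$, and it is always zero in negative degrees. As $d\ge2$, Lemma \ref{narita} applies to $S(-1)\subseteq L$ with $s=n$. By Proposition \ref{sally},
$$h_S(\nu)=\sigma\tbinom{\nu+n-1}{n-1}-\br_2\tbinom{\nu+n-2}{n-2}+(\text{lower terms}).\leqno{(*)}$$
Hence $\Delta^{n-2}h_{S(-1)}(\nu)=\sigma\nu-\br_2$, and the lemma gives $\br_2\ge0$.

(3) A nonzero ideal of $B$ has length one at $\p$, so the ``if'' part follows from Proposition \ref{sally} (3). Conversely, let $\sigma=1$. We first argue as in \cite[Theorem 2.4]{GNO1}. Since $S$ embeds in $S_\p$, it is killed by $\p$ and is a torsionfree $B$-module of rank one. As $B$ is factorial, $S\cong\fa(\alpha)$ for some integer $\alpha$, where either $\fa=B$ or $\fa$ is a proper graded ideal of height at least two. The least degree of a nonzero element of $S$ is $1$. So in the first case $S\cong B(-1)\cong X_1B$, and we are done. In the second case $\alpha\ge0$, and since $\dim B/\fa\le n-2$,
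$$h_S(\nu)=\tbinom{\nu+n-1}{n-1}+\alpha\tbinom{\nu+n-2}{n-2}+(\text{lower terms}).$$
Thus $\br_2=-\alpha$ by $(*)$, and (2) gives $\alpha=0$.

It remains to prove $M^3=UM^2$, for then $\fa\cong S$ is generated in degree one. Let $\fb$ be the preimage of $\fa$ in $P$. By Proposition \ref{vanish} we have $\rH^i_\fb(L)=(0)$ for $i=0,1$, and hence $\operatorname{Ext}^i_P(P/\fb,L)=(0)$ for $i=0,1$. Consequently the embedding $\fa(-1)\cong R/N\subseteq L$ extends to a graded map $B(-1)\to L$. Let $y\in F$ represent the image of $1$. Then
$$R=N+\fb y\subseteq N(M'),\qquad\text{where } M'=M+Ay.$$
(The module $M'$ plays the part of the Ratliff-Rush closure in \cite{GNO1}; compare also \cite{GNO2}.) In degree two the equality reads
$$M^2=UM+U'y,$$
where $U'\subseteq U$ is the image of $\fb_1$. For $v\in M$ we have
$$\fb\cdot vy\subseteq vR\subseteq R\subseteq N(M').$$
Since $\rH^0_\fb(V/N(M'))=(0)$ by Proposition \ref{vanish}, we get $vy\in N(M')$. Therefore $My\subseteq UM+Uy$, and
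$$M^3=UM^2+U'My\subseteq UM^2+U(U'M+U'y)\subseteq UM^2.$$

Finally, under the conditions of (3), $S$ is isomorphic to an ideal generated by $c=\ell_A(S_1)$ independent linear forms. This gives $(i)$. It also gives
$$\ell_A(S_\nu)=\tbinom{\nu+n-1}{n-1}-\tbinom{\nu+n-c-1}{n-c-1}\qquad(\nu\ge1),$$
where the last term is omitted if $c=n$. So $(ii)$ follows from Proposition \ref{sally} (2). We have $\depth S=n-c+1=d+r-c$ and $\depth N=n+1$, so $(iii)$ follows from the exact sequence $0\to N\to R\to S(-1)\to0$.
\end{proof}

\section{Vanishing of $\br_1$ for parameter modules}

In this section $A$ is an arbitrary Noetherian local ring of dimension $d\ge2$, and $U$ is a parameter module.

For a sequence $\z=z_1,\dots,z_s$ in the maximal ideal of a Noetherian local ring $(D,\n)$ and a finitely generated $D$-module $W$, let $\rH_i(\z;W)$ denote Koszul homology, and put
$$\tau(\z;W)=\sum_{i\ge0}(-1)^i\ell_D\bigl(\rH^0_\n(\rH_i(\z;W))\bigr).$$
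If $W/\z W$ has finite length, this is the Euler characteristic $\chi(\z;W)$. In that case Serre's theorem says that $\chi(\z;W)\ge0$, with equality if and only if $\dim W<s$ (\cite[Theorem 4.7.6]{BH}). The induction in the next proof is modeled on the one used for parameter ideals in \cite{G1}.

\begin{lem}\label{tau}
Let $(D,\n)$ be a homomorphic image of a regular local ring, with $\dim D=s+1\ge2$. Assume that $\dim D/\z D=1$ and that $\rH_i(\z;D)$ has finite length for all $i\ge1$. Let $W$ be the largest ideal of $D$ of dimension at most $s$. Then $\tau(\z;D)\ge0$, with equality if and only if $D/W$ is Cohen-Macaulay and $\dim W<s$.
\end{lem}

\begin{proof}
We begin with two remarks.

$(a)$ Let $J$ be an ideal such that $J/\z J$ has finite length. Then $\rH_i(\z;D/J)$ has finite length for $i\ge1$, and
$$\tau(\z;D)=\chi(\z;J)+\tau(\z;D/J).$$
Indeed, the kernel of $\rH_0(\z;D)\to\rH_0(\z;D/J)$ has finite length. So the long exact sequence of Koszul homology stays exact when these two terms are replaced by their $\n$-torsion submodules.

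$(b)$ If $\q\ne\n$ is a prime containing $\z$, then $\z$ is both a regular sequence and a system of parameters of $D_\q$. So $D_\q$ is Cohen-Macaulay of dimension $s$.

For $\q$ as in $(b)$, every associated prime $\q'\subseteq\q$ of $D$ has $\dim D/\q'=s+1$, and hence $W_\q=(0)$. Thus $W/\z W$ has finite length. By $(a)$ and Serre's theorem, it suffices to prove the lemma for $D/W$. So we assume $W=(0)$. If $D$ is Cohen-Macaulay, then clearly $\tau(\z;D)=0$. We prove the remaining assertions by induction on $s$.

If $s=1$, then $z_1$ is a nonzerodivisor and $\tau(\z;D)=\ell_D(\rH^0_\n(D/z_1D))$, so the assertions hold.

Let $s\ge2$. Write $D$ as a quotient of a Gorenstein local ring $G$ of dimension $s+1$. Since $\Ass_GD\subseteq\Ass G$, the module $D$ embeds in its double dual over $G$, and so there is an exact sequence
$$0\to D\to G^b\to Z\to0.$$
It shows that $\rH^1_\n(D)$ has finite length. It also shows that the set
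$$\mathcal F=\{\q\in\operatorname{Spec}D\mid\q\ne\n,\ \dim D_\q\ge2,\ \depth D_\q=1\}$$
is finite, because the preimage in $G$ of each member is associated to $Z$. By $(b)$, no member of $\mathcal F$ contains $\z$. By prime avoidance we may add to $z_1$ an element of $(z_2,\dots,z_s)$ so that $z_1$ lies in no member of $\mathcal F$. This does not change the Koszul homology.

Now $z_1$ is a nonzerodivisor, and every associated prime of $D/z_1D$ other than $\n$ has height one in $D$. As $D$ is catenary and equidimensional, all associated primes of
$$D_1=(D/z_1D)/\rH^0_\n(D/z_1D)$$
have dimension $s$. Put $\z'=z_2,\dots,z_s$. By $(a)$, applied to $D/z_1D$, and by the induction hypothesis,
$$\tau(\z;D)=\tau(\z';D/z_1D)=\tau(\z';D_1)\ge0.$$
Suppose this number is zero. Then $D_1$ is Cohen-Macaulay of dimension $s\ge2$, so $\rH^1_\n(D/z_1D)=(0)$. We obtain an exact sequence
$$0\to\rH^0_\n(D/z_1D)\to\rH^1_\n(D)\overset{z_1}{\longrightarrow}\rH^1_\n(D)\to0.$$
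By Nakayama's lemma all its terms vanish. Hence $D/z_1D=D_1$, and $D$ is Cohen-Macaulay.
\end{proof}

To apply the lemma we pass to a generic matrix, a device used in \cite{HH}. Let $Y=(Y_{ij})$ be an $r\times n$ matrix of indeterminates and put $\Lambda=A[Y]$. Let $\Psi$ be the matrix obtained from $\psi$ by replacing $\varphi$ with $Y$. We put
$$\cT=\Lambda[X_1,\dots,X_n]/I_{r+1}(\Psi),\qquad s=rn,\qquad\z=(Y_{ij}-a_{ij})_{i,j}.$$
Let $C=\bigoplus_\nu C_\nu$ be the cokernel of the map of graded $\Lambda$-algebras
$$\rho:\cT\to\Lambda[t_1,\dots,t_r],\qquad X_j\mapsto\sum_iY_{ij}t_i.$$
Then $C_\nu/\z C_\nu=F^\nu/U^\nu$.

We use the following facts from \cite{BV}. For a generic $p\times n$ matrix $\Theta$ with $p\le n$ over a ring $K$, the ring $K[\Theta]/I_p(\Theta)$ is free over $K$. It is a domain if $K$ is a domain, and it is Cohen-Macaulay of codimension $n-p+1$ if $K$ is a field.

\begin{lem}[cf. \cite{HH}]\label{generic}
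The map $\rho$ is injective, and there is an integer $e$ such that $\chi(\z;C_\nu)=e\binom{\nu+n-1}{n}$ for all $\nu\ge1$.
\end{lem}

\begin{proof}
The map $\rho$ is defined over any coefficient ring. Over a domain it is injective, because $\cT$ is then a domain and $\rho$ becomes bijective after inverting a maximal minor of $Y$ (Lemma \ref{trivial}). Applying this to $\mathbb Z$ and to the finite prime fields, we see that the cokernel over $\mathbb Z$ is torsionfree. Hence $\rho$ remains injective after tensoring with $A$.

The module $C_\nu$ is supported in $\operatorname{Spec}\Lambda/I_r(Y)$. Since $\Lambda/(I_r(Y),\z)=A/I_r(\varphi)$ is Artinian, this support has dimension at most $s$ at the maximal ideal $(\m,Y)$. Additivity and Serre's theorem give
$$\chi(\z;C_\nu)=\sum_\fP\ell_{\Lambda_\fP}((C_\nu)_\fP)\,\chi(\z;\Lambda/\fP),$$
where $\fP$ runs over the minimal primes of $I_r(Y)$. These are the ideals $\q\Lambda+I_r(Y)$ with $\q$ a minimal prime of $A$. Each $\Lambda_\fP$ is a localization of $A_\q[Y]$ and is Cohen-Macaulay of dimension $d$. The $(r-1)\times(r-1)$ minors of $Y$ are units in it. So row and column operations bring $Y$ to the form
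$$\begin{pmatrix}1_{r-1}&0\\0&y_1\ \cdots\ y_d\end{pmatrix},$$
where $J=(y_1,\dots,y_d)=I_r(Y)\Lambda_\fP$ is a parameter ideal. Therefore
$$(C_\nu)_\fP\cong\bigoplus_{\beta\in\mathbb N^{r-1},\ |\beta|<\nu}\Lambda_\fP/J^{\nu-|\beta|}.$$
The length of this module is $\ell(\Lambda_\fP/J)$ times the number of monomials of degree less than $\nu$ in $d+r-1=n$ variables. That number is $\binom{\nu+n-1}{n}$.
\end{proof}

The ideal $(\m,Y)\cT$ is prime, with quotient ring $B$. Let $D$ be the localization of $\cT$ at this prime. The map $A\to D$ is flat and local, and $D/\m D$ is Cohen-Macaulay of dimension
$$(r+1)n-(d-1)-n=s+1-d.$$
In particular $\dim D=s+1$. The next formula takes the place of Proposition \ref{sally} (3).

\begin{prop}\label{formula}
We have $\dim D/\z D=1$, the modules $\rH_i(\z;D)$ have finite length for $i\ge1$, and
$$\br_1(U)=-\tau(\z;D).$$
\end{prop}

\begin{proof}
Put $H_i=\rH_i(\z;\cT)$. These are finitely generated graded $P$-modules, with $H_0=P/I_{r+1}(\psi)$ and $(H_i)_\p=\rH_i(\z;D)$. Let $K$ be the kernel of $H_0\to V$, so that $H_0/K=T$. The sequence $\z$ is regular on $\Lambda[t_1,\dots,t_r]$, with quotient $V$. Hence the exact sequence
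$$0\to\cT\to\Lambda[t_1,\dots,t_r]\to C\to0$$
yields
$$\rH_1(\z;C)\cong K,\qquad\rH_{i+1}(\z;C)\cong H_i\quad(i\ge1).$$
The components of these modules have finite length, because $C_\nu/\z C_\nu$ does. So $K$ and the $H_i$ with $i\ge1$ are killed by a power of $\m$, and they have finite length at $\p$. Since $\dim T\le d+r=n+1$ and $\dim P/\p=n$, it follows that $D/\z D=(H_0)_\p$ has dimension at most one. Equality holds because $\dim D=s+1$.

By Lemma \ref{generic},
$$\ell_A(F^\nu/U^\nu)=e\tbinom{\nu+n-1}{n}+\ell_A(K_\nu)+\sum_{i\ge1}(-1)^i\ell_A([H_i]_\nu).$$
Lemma \ref{length} now gives $\br_0(U)=e$ and
$$-\br_1(U)=\ell_{P_\p}(K_\p)+\sum_{i\ge1}(-1)^i\ell_{P_\p}((H_i)_\p).$$
Finally, $\rH^0_\m(H_0)/K$ embeds in $\rH^0_\m(A)\otimes_AV$, so its Hilbert polynomial has degree at most $r-1<n-1$. By Lemma \ref{length} it vanishes at $\p$. Thus $K_\p=\rH^0_\n(D/\z D)$, where $\n$ is the maximal ideal of $D$, and the formula follows.
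\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Completion does not change $\br_1(U)$, so we may assume that $A$ is complete. Then $D$ is a homomorphic image of a regular local ring, and Lemma \ref{tau} applies to $D$ and $\z$ by Proposition \ref{formula}.

For every prime $\q$ of $A$, the ring $D/\q D$ is a domain of dimension $\dim A/\q+s+1-d$. By flatness, the associated primes of $D/\fu D$ are the ideals $\q D$ with $\q\in\Ass_A(A/\fu)$, so they all have dimension $s+1$. Also
$$\dim\fu D=\dim\fu+s+1-d\le s.$$
Hence $\fu D$ is the ideal $W$ of Lemma \ref{tau}. We conclude that $\br_1(U)=0$ if and only if $D/\fu D$ is Cohen-Macaulay and $\dim\fu\le d-2$. Since $A/\fu\to D/\fu D$ is flat and local with Cohen-Macaulay closed fiber, $D/\fu D$ is Cohen-Macaulay exactly when $A/\fu$ is. This proves the equivalence. The last assertion follows because Cohen-Macaulay local rings are unmixed.
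\end{proof}

In dimension two the formula is explicit.

\begin{cor}
Let $d=2$ and $\depth A>0$. Put $A'=P_\p$ and $\delta=\det\psi$. Then
$$\br_1(U)=-\ell_{A'}\bigl((0):_{\rH^1_\m(A')}\delta\bigr).$$
\end{cor}

\begin{proof}
Here $\cT$ is defined by the nonzerodivisor $\det\Psi$, so $\rH_i(\z;D)\cong\rH_i(\delta;A')$ for all $i$. The coefficients of $\delta$ generate the $\m$-primary ideal $I_r(\varphi)$, so $\delta$ is a nonzerodivisor. Thus $\tau(\z;D)$ is the length of $\rH^0_\m(A'/\delta A')\cong(0):_{\rH^1_\m(A')}\delta$.
\end{proof}

\section{Examples}

For ideals, the number $c$ in Theorem \ref{main1} is at most $d$. The first example shows that for modules it is unbounded already over a regular local ring of dimension two. The case $r=1$ appears in \cite{GNO1}.

\begin{ex}
Let $A=k[[x,y]]$ with $k$ infinite, let $I=(x^4,x^3y,xy^3,y^4)$, and put
$$M=It_1+\m^4t_2+\cdots+\m^4t_r.$$
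Then $\br_1=\br_0-\ell_A(F/M)+1$, $c=n=r+1$, $S\cong B_+$, and $\depth R=1$.
\end{ex}

\begin{proof}
Since $I^2=I\m^4=\m^8$, we have $M^\nu=\m^{4\nu}F^\nu$ for $\nu\ge2$. So for $\nu\ge1$,
\begin{align*}
\ell_A(F^{\nu+1}/M^{\nu+1})&=\tbinom{\nu+r}{r-1}\tbinom{4\nu+5}{2}\\
&=8r(r+1)\tbinom{\nu+r+1}{r+1}-(8r^2-2r)\tbinom{\nu+r}{r}.
\end{align*}
As $\ell_A(F/M)=10r+1$, the first equality holds. Moreover $\br_i=0$ for all $i\ge2$. Theorem \ref{main1} $(ii)$ forces $c=n$, and the other assertions follow from the same theorem.
\end{proof}

The second example shows that Theorem \ref{main1} needs the assumption $d\ge2$ (cf. \cite{BJ1}).

\begin{ex}
Let $A=k[[x^2,x^3]]$, $r=2$, and $M=\m F$. Then
$$\ell_A(F^{\nu+1}/M^{\nu+1})=(\nu+2)(2\nu+1)=4\tbinom{\nu+2}{2}-(\nu+1)-1.$$
Hence $\br_1=1<2=\br_0-\ell_A(F/M)$ and $\br_2=-1$.
\end{ex}

\end{document}
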